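# One bright spot: a short proof of the reconstruction theorem for fluorescence ultrasound modulated optical tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Yang and Zhong showed that one isotropic illumination determines an $\alpha$-Hölder absorption coefficient, up to an error $O(\delta^\alpha)$, from a quadratic internal functional of the transport solution. They assume that the coefficient is known near the boundary. We give a shorter, self-contained proof. We make one spot of the source much brighter than the others, so that only the chords through that spot matter. These chords do not cross, and the geometric construction in the original proof becomes unnecessary. The same argument shows that the coefficient need not be known near the boundary.

## 1. Introduction

### The problem

Let $\Omega$ be the open unit ball of $\mathbb R^d$, $d\ge2$, and let $S$ be the unit sphere of directions. For a function $\phi(x,v)$ on $\Omega\times S$, write

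$$
\langle\phi\rangle(x)=\int_S\phi(x,v)\,dv,\qquad 
\check\phi(x,v)=\phi(x,-v),\qquad 
K\phi(x,v)=\int_S p(v\cdot v')\phi(x,v')\,dv'.
$$

An isotropic source $g=g(x)$ on $\partial\Omega$ produces the solution $u$ of

$$
v\cdot\nabla u+\sigma u=\sigma_sKu\quad\text{in }\Omega\times S,\qquad 
u(x,v)=g(x)\quad\text{for }x\in\partial\Omega,\ x\cdot v<0. \tag{1}
$$

Here $\sigma=\sigma_0+f$. The background attenuation $\sigma_0$, the scattering coefficient $\sigma_s$ and the phase function $p$ are known. We want to recover the fluorophore absorption $f$ from the internal datum

$$
H=-\sigma\langle u\check u\rangle+\sigma_s\langle (Ku)\check u\rangle .
$$

In the notation of [1], $f=\sigma_{x,f}$, $\sigma_s=\sigma_{x,s}$ and $\sigma_0=\sigma_{x,a}+\sigma_{x,s}$.

Fix $M\ge1$ and $0<\alpha\le1$. We assume that the known coefficients are Borel functions with

$$
1/M\le\sigma_0\le M,\qquad 0\le\sigma_s\le\sigma_0,\qquad 0\le p\le M,\qquad K1=1.
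$$

We call $f$ *admissible* if $0\le f\le M$ and $|f(x)-f(x')|\le M|x-x'|^\alpha$ on $\Omega$. The hypotheses of [1] imply all of these conditions for large $M$. Put $\Omega_r=\{x:|x|\le1-r\}$.

The following is the main theorem of Li, Yang and Zhong, together with its stability estimate [1, Theorems 4.8 and 4.9]. All references to [1] are to the arXiv version.

**Theorem 1.** *Let $0<r<1$ and $0<\delta<r/4$. There is a source $g\in L^\infty(\partial\Omega)$ with $\inf g>0$, independent of $f$, with the following properties. The constant $C$ depends only on $M$.*

*(a) For every admissible $f$, the datum $H$ and the values of $f$ outside $\Omega_r$ give, by an explicit formula, a function $\tilde f$ with*
$$\sup_\Omega|\tilde f-f|\le C\delta^\alpha .$$

*(b) Let $f_1,f_2$ be admissible and equal outside $\Omega_r$. If their data satisfy $|H_1-H_2|\le\eta|H_2|$ almost everywhere in $\Omega_{r-4\delta}$, then*
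$$\sup_\Omega|f_1-f_2|\le C(\delta^\alpha+\eta).$$

### Previous work

Chung and Schotland [2] recovered the attenuation from a functional of this type by isolating the unscattered, or ballistic, light. Chung, Hoskins and Schotland [3] treated a multi-frequency model with a single illumination. Both works use sources that depend on direction, so they do not cover Theorem 1.

To my knowledge, the only previous proof of Theorem 1 is the one in [1]. We keep two of its ideas:

- A source made of small spots makes ballistic light dominate $H$ on the chords joining the spots.
- Dividing the data at two points of one chord cancels the unknown attenuation along that chord.

In [1] the spots are equally bright and form a maximal packing of the sphere. Every pair of spots contributes a chord, and these chords interfere with each other. The authors therefore delete from each chord its intersections with tubes around all the others. They estimate the angles and the deleted lengths to show that the remaining "skeleton" is still $2\delta$-dense [1, Definitions 4.4–4.6 and Lemma 4.7]. They then evaluate $H$ on the skeleton by a change of variables to the boundary and a Taylor expansion over all pairs of spots.

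### What is new

We use one spot of height $1$ and finitely many of height $h^{1/4}$, all of radius $h$. A chord from the bright spot to a dim spot contributes an amount of order $h^{d-3/4}$ to $H$. Chords between two dim spots contribute $O(h^{d-1/2})$, and so does scattered light.

Consequently we can read the data at **any prescribed finite set of points**. No packing, skeleton, angle estimate or general-position argument is needed. We also divide $H$ by the ballistic signal of the known background, for which a lower bound suffices. This removes the change of variables and the Taylor expansion.

All the chords we use share one endpoint, so a single value of $f$ calibrates them all. That value can be read from a short chord. This removes a hypothesis of [1].

**Theorem 2.** *Let $0<\delta<1$. There is a source $g\in L^\infty(\partial\Omega)$ with $\inf g>0$ such that, for every admissible $f$, the datum $H$ gives an explicit $\tilde f$ with $\sup_\Omega|\tilde f-f|\le C\delta^\alpha$. No value of $f$ needs to be known, and $C$ depends only on $M$.*

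The proofs below use no result from the cited papers.

## 2. The light from one spot

The line through $x\in\Omega$ with direction $v$ enters the ball at $x^-=x-\tau(x,v)v$ and leaves it at $x^+=x+\tau(x,-v)v$, where

$$
\tau(x,v)=x\cdot v+\sqrt{1-|x|^2+(x\cdot v)^2}.
$$

Thus $x^\pm$ are smooth functions on $\Omega\times S$. Integrating (1) along lines gives $u=b+Tu$, where

$$
b(x,v)=g(x^-)\,e^{-\int_{[x^-,x]}\sigma},\qquad 
T\phi(x,v)=\int_0^{\tau(x,v)} e^{-\int_{[x-tv,x]}\sigma}\,(\sigma_sK\phi)(x-tv,v)\,dt .
$$

The operator $T$ is positive. Since $\sigma_s\le\sigma\le2M$ and $\tau\le2$, we have $T1\le1-e^{-4M}$. So $T$ is a contraction in the supremum norm. For bounded $g\ge0$ this gives the usual collision expansion (see, for example, [4]):

$$
u=\sum_{k\ge0}T^kb,\qquad 0\le\sum_{k\ge m}T^kb\le e^{4M}\sup T^mb\quad(m\ge0). \tag{2}
$$

In particular, $u$ and $H$ are defined at every point.

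For $y\in\partial\Omega$ and $0<h<1$, let $\chi_y$ be the indicator function of the spot $\partial\Omega\cap B(y,h)$. Bounding the solid angle that $B(y,h)$ subtends at $x$ gives

$$
\int_S\chi_y(x^-)\,dv\le C_d\min\Big(1,\frac h{|x-y|}\Big)^{d-1}. \tag{3}
$$

The next lemma uses the standard observation that each collision weakens a singularity by one power. Related kernel estimates appear in [5].

**Lemma 3.** *For the source $g=\chi_y$,*

$$
0\le u-b\le Ch^{1/2},\qquad \langle u\rangle(x)\le Ch^{d-1}|x-y|^{1/2-d},
$$

*where $C$ depends only on $d$ and $M$.*

*Proof.* Put $R(x)=|x-y|\le2$. Suppose that $\phi\ge0$ and $\langle\phi\rangle\le R^{-\beta}$. Then
$$T\phi(x,v)\le M^2\int_0^2|x-tv-y|^{-\beta}\,dt.$$
This has two consequences.

(i) If $\beta=1/2$, then $T\phi\le C$, because $|x-tv-y|\ge|t-(x-y)\cdot v|$.

(ii) If $1<\beta<d$, then polar coordinates and scaling give
$$
\langle T\phi\rangle(x)\le M^2\int_{\mathbb R^d}|x-\xi|^{1-d}\,|\xi-y|^{-\beta}\,d\xi=C_\beta R(x)^{1-\beta}.
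$$
The integral converges at $y$ because $\beta<d$, and at infinity because $\beta>1$.

By (3), $\langle b\rangle\le Ch^{1/2}R^{-1/2}$. So (i) gives $Tb\le Ch^{1/2}$, and (2) with $m=1$ proves the first claim.

By (3) and $R\le 2$, also $\langle b\rangle\le Ch^{d-1}R^{1/2-d}$. Apply (ii) with $\beta=d-\frac12,\dots,\frac32$, and then apply (i). We obtain

$$
\langle T^kb\rangle\le Ch^{d-1}R^{k+1/2-d}\quad(0\le k<d),\qquad T^db\le Ch^{d-1}.
$$

Summing over $k$, and using (2) with $m=d$ for the tail, proves the second claim. ∎

## 3. Reading the data at prescribed points

Fix $y_*\in\partial\Omega$. For $z\in\Omega$, let $L_z=[y_*,y_z]$ be the chord from $y_*$ through $z$, and put

$$
E_z=e^{-\int_{L_z}f}.
$$

Given any finite set $Z\subset\Omega$, take the source

$$
\boxed{\,g=\chi_{y_*}+h^{1/4}\sum_{\zeta\in Z}\chi_{y_\zeta}+h^d.\,} \tag{4}
$$

The constant $h^d$ serves only to make $g$ strictly positive. Define

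$$
w(x,v)=g(x^-)\,g(x^+)\,e^{-\int_{[x^-,x^+]}\sigma_0},\qquad F=-\frac{H}{\langle w\rangle}.
$$

The weight $w$ is positive and does not involve $f$. Hence $F$ is known from the data.

**Proposition 4.** *There are $C,h_0>0$, depending only on $Z,y_*,d,M$, such that*

$$
|F(x)-\sigma(x)E_z|\le C(h^{1/4}+h^\alpha)
$$

*whenever $h<h_0$, $f$ is admissible, $z\in Z$ and $|x-z|\le h^2$.*

*Proof.* All constants in this proof depend only on $Z,y_*,d,M$. For small $h$, the point $x$ stays in a fixed compact subset of $\Omega$. Let $v_z=(z-y_*)/|z-y_*|$. The smooth functions $x^-$ and $x^+$ take the values $y_*$ and $y_z$ at $(z,v_z)$, so

$$
|x^--y_*|+|x^+-y_z|\le C\,(h^2+|v-v_z|)\qquad(v\in S). \tag{5}
$$

*Step 1: the size of the signal.* Suppose that $|v-v_z|\le ch$, with $c$ and $h$ small. By (5), $x^-\in B(y_*,h)$ and $x^+\in B(y_z,h)$, so $w(x,v)\ge e^{-2M}h^{1/4}$. Integrating over these directions gives

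$$
\langle w\rangle(x)\ge c'h^{d-3/4}. \tag{6}
$$

*Step 2: scattered light.* Apply Lemma 3 to each spot in (4), and apply (2) to the constant $h^d$. By linearity, $0\le u-b\le Ch^{1/2}$ and $\langle u\rangle(x)\le Ch^{d-1}$. Therefore, at $x$,

$$
0\le\langle u\check u\rangle-\langle b\check b\rangle=\langle(u-b)(\check u+\check b)\rangle\le Ch^{d-1/2},
$$

$$
0\le\langle(Ku)\check u\rangle\le M\langle u\rangle^2\le Ch^{2d-2}.
$$

Since $2d-2\ge d-\frac12$, it follows that

$$
-H(x)=\sigma(x)\langle b\check b\rangle(x)+O(h^{d-1/2}). \tag{7}
$$

*Step 3: ballistic light.* By the definitions of $b$ and $w$,

$$
b\check b=w\,e^{-\int_{[x^-,x^+]}f}.
$$

Call a direction $v$ *bright* if $x^-$ or $x^+$ lies in $B(y_*,h)$.

If $x^-\in B(y_*,h)$, then $v=(x-x^-)/|x-x^-|=v_z+O(h)$. By (5), the endpoints of $[x^-,x^+]$ are then within $O(h)$ of those of $L_z$. Since $f$ is bounded and Hölder, the formula $\int_{[a,a']}f=|a'-a|\int_0^1f(a+t(a'-a))\,dt$ gives

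$$
e^{-\int_{[x^-,x^+]}f}=E_z+O(h^\alpha).
$$

Replacing $v$ by $-v$ shows that this holds for every bright direction.

If $v$ is not bright, then $g(x^+)\le Ch^{1/4}$, and so

$$
w(x,v)\le Ch^{1/4}\Big(h^{1/4}\sum_{\zeta\in Z}\chi_{y_\zeta}(x^-)+h^d\Big).
$$

By (3), the integral of $w$ over these directions is $O(h^{d-1/2})$. Both $e^{-\int_{[x^-,x^+]}f}$ and $E_z$ lie in $[0,1]$, so the two cases together give

$$
\langle b\check b\rangle(x)=\big(E_z+O(h^\alpha)\big)\langle w\rangle(x)+O(h^{d-1/2}).
$$

Substitute this into (7), divide by $\langle w\rangle(x)$, and use (6). ∎

Note that $\sigma E_z\ge e^{-2M}/M$. Given $Z$ and $\delta$, we can therefore fix $h<\sqrt\delta$, independently of $f$, so that

$$
e^{-\delta}\le\frac{F(x)}{\sigma(x)E_z}\le e^{\delta}\qquad\text{for all }z\in Z,\ |x-z|\le h^2. \tag{8}
$$

In the next section the source is always (4) with such an $h$.

## 4. Proofs of the theorems

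In this section all constants depend only on $M$.

**Proof of Theorem 1(a).** Choose a finite set $P\subset\Omega_r$ such that every point of $\Omega_r$ is within $\delta$ of $P$. For each $z\in P$, choose $z'\in L_z$ with $|z'|=1-r+\delta$. Let $Z$ consist of all the points $z$ and $z'$.

The value $\sigma(z')$ is known, because $z'\notin\Omega_r$. Define

$$
\boxed{\,\tilde f(z)=\sigma(z')\,\frac{F(z)}{F(z')}-\sigma_0(z)\qquad(z\in P).\,} \tag{9}
$$

Since $L_{z'}=L_z$, we have $E_{z'}=E_z$. By (8), the first term in (9) lies between $e^{-2\delta}\sigma(z)$ and $e^{2\delta}\sigma(z)$. Hence $|\tilde f(z)-f(z)|\le C\delta$.

Extend $\tilde f$ to $\Omega_r$ by its value at a nearest point of $P$, and put $\tilde f=f$ outside $\Omega_r$. Then $|\tilde f-f|\le C\delta+M\delta^\alpha\le C'\delta^\alpha$ everywhere. ∎

**Proof of Theorem 1(b).** Use the same source. We may assume that $\eta\le1/2$, since $|f_1-f_2|\le M$.

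For $z\in P$, the balls $B(z,h^2)$ and $B(z',h^2)$ lie in $\Omega_{r-4\delta}$. Choose points $x$ and $x'$ in these balls at which $|H_1-H_2|\le\eta|H_2|$. Since $F_1/F_2=H_1/H_2$, we have $|\log(F_1/F_2)|\le2\eta$ at both points.

Put $\sigma^{(i)}=\sigma_0+f_i$. By (8),

$$
\left|\log\frac{\sigma^{(i)}(x)}{\sigma^{(i)}(x')}-\log\frac{F_i(x)}{F_i(x')}\right|\le2\delta\qquad(i=1,2).
$$

Also $\sigma^{(1)}(x')=\sigma^{(2)}(x')$, because $x'\notin\Omega_r$. Subtracting gives

$$|\log\sigma^{(1)}(x)-\log\sigma^{(2)}(x)|\le4(\delta+\eta),$$

so $|f_1(x)-f_2(x)|\le8M(\delta+\eta)$. Every point of $\Omega_r$ is within $2\delta$ of such an $x$, and Hölder continuity finishes the proof. ∎

**Proof of Theorem 2.** Choose a finite set $P\subset\Omega$ such that every point of $\Omega$ is within $\delta$ of $P$. For each $z\in P$, choose $z'\in L_z\cap\Omega$ within $\delta$ of $y_*$. Let $z_0$ be the midpoint of a chord of length $\delta$ starting at $y_*$. Let $Z$ consist of $z_0$ and all the points $z$ and $z'$.

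The chord $L_{z_0}$ is short, so $e^{-M\delta}\le E_{z_0}\le1$. By (8), the known number

$$
m=F(z_0)-\sigma_0(z_0)
$$

equals $f(z_0)+O(\delta)$. Every $z'$ is within $2\delta$ of $z_0$, so

$$
\sigma_0(z')+m=\sigma(z')+O(\delta^\alpha).
$$

Now use (9) with $\sigma_0(z')+m$ in place of $\sigma(z')$. By (8), $0<F(z)/F(z')\le2M^2e^2$, so this replacement changes (9) by $O(\delta^\alpha)$. Thus $\tilde f(z)=f(z)+O(\delta^\alpha)$ on $P$. Extend $\tilde f$ to $\Omega$ by nearest points, as before. ∎

## 5. Remarks

**Data known almost everywhere.** Estimate (8) holds on a ball around each sample point. The reconstruction formulas therefore keep their accuracy when each sample point is moved within its ball. Averaging over these choices gives a reconstruction that depends only on $H$ up to null sets.

**Size of the spots.** We have not tracked how small $h$ must be in terms of $\delta$. The statement of [1, Theorem 4.8] makes no claim about this.

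**Three details in the original argument.** The proof above also settles three points in the arXiv version of [1].

1. The bound on $Kb$ is proved there at interior points, but is then integrated along rays that reach the boundary. For spots of unit height, the resulting claim is that $u-b=O(h^{d-1})$ pointwise. This fails for $d\ge3$: along the inward normal from the centre of a spot, light scattered within distance $h$ of the spot already contributes at least $ch$ when $\sigma_s$ and $p$ are bounded below. Lemma 3 supplies weaker bounds that suffice.
2. The Taylor expansion of the attenuation factor with remainder $O(h)$ needs more regularity than is assumed there. Our weight $w$ contains the background attenuation exactly, so a measurable background causes no difficulty.
3. The source used there vanishes off the spots, whereas the standing assumption ($\mathfrak A$3) of [1] asks for a strictly positive source. The source (4) is strictly positive.
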